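# Exchange Cycles, Density Profiles and Superfluid Fraction of Hard-Disc Bosons in a Two-Dimensional Harmonic Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path integral for hard-disc bosons in a two-dimensional (2D) harmonic trap is analysed rigorously at fixed $T/T_c<1$ and small coupling $g$. The results hold for all particle numbers $N\gg1/g$, including the thermodynamic limit. We find the density of particles on exchange cycles of each length up to order $g^{-1/2}$. Longer cycles have a Thomas–Fermi profile with no fitted parameter. Their fraction lies below the ideal-gas condensate fraction by an explicit term of order $\sqrt g\ln(1/g)$, and it remains of order one where the true condensate fraction vanishes. Under a slightly stronger condition on $N$, the superfluid fraction is at most an explicit multiple of $\sqrt g$.

PACS numbers: 03.75.Hh, 05.30.Jp, 67.85.-d

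## 1. INTRODUCTION

Atomic gases that are tightly confined along one axis realize the trapped 2D Bose fluid [1]. Heinrichs and Mullin [2] simulated a strictly planar version, 1000 hard discs in a harmonic well, by path-integral Monte Carlo. They obtained density profiles, which they compared with a fitted Thomas–Fermi curve, and a very small superfluid fraction. Following Krauth [3], they provisionally identified the condensate with the particles on long exchange cycles. Later simulations of quasi-2D gases reached much larger particle numbers [4].

In this paper we treat these three quantities analytically for the same Hamiltonian. Earlier rigorous work covers the trapped 2D ground state [5], the trapped three-dimensional gas in the Gross–Pitaevskii limit [6], and the free energy of the uniform 2D gas [7,8]. The last of these gives the total density in the local-density limit, but it does not resolve cycles or the response to rotation. Cycle densities are known for ideal and mean-field gases [9], and path-integral estimates for short-range forces are available at fugacity below one [10]. Here the fugacity exceeds one, and long cycles are limited only by the hard cores. To our knowledge the cycle law, the depletion formula and the superfluid bound below are new.

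In units $\hbar=m=k_BT=1$ the Hamiltonian is

$$H=\sum_i\Big(\frac{p_i^2}{2}+V(x_i)\Big),\qquad V(x)=\frac{\omega^2|x|^2}{2},$$

with wave functions that vanish when two particles are within a distance $a$. Brackets denote averages in the grand-canonical state, with $Z=\operatorname{Tr}e^{-H+\mu N}$, density $n$ and one-body density matrix $\gamma$. Put

$$g=\frac{2\pi}{\ln(1/a)},\qquad \phi=(\mu-V)_+,\qquad R=\frac{\sqrt{2\mu}}{\omega},\qquad t^2=\frac{\zeta(2)}{\omega^2\langle N\rangle}.$$

Thus $t=T/T_c$, where $T_c$ is the ideal-gas critical temperature. We take the limit

$$g\to0,\qquad \mu/\sqrt g\to u\in(0,\infty),\qquad \omega/\mu\to0. \tag{1}$$

We shall find $t^{-2}\to1+6u^2/\pi$, so (1) describes a fixed $T/T_c<1$ with $g\langle N\rangle\to\infty$. The rates are unrelated. In particular $\omega$ may be sent to zero first, which is the thermodynamic limit at fixed interaction. The results are asymptotic and give no error bars for the particular runs of Ref. 2.

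The sign $\lesssim$ hides constants that depend only on parameters held fixed. Note that $g$ is of order $\mu^2$ and that $R^2=2\mu/\omega^2\gg1/\mu$.

Let $p_s(x)=e^{-|x|^2/2s}/2\pi s$. Let $W_x$ be Wiener measure started at $x$, and $W^k_{xy}$ the bridge measure of duration $k$ and mass $p_k(x-y)$. A *line* is a path of unit duration. Two lines *meet* if they come within distance $a$ at equal times. The Feynman–Kac formula [11] reads

$$Z=\sum_N\frac{e^{\mu N}}{N!}\sum_{\pi}\int\prod_i dx_i\,dW^1_{x_ix_{\pi(i)}}(B_i)\,e^{-\int V(B_i)}\;\mathbf 1(\text{no two lines meet}).$$

A cycle of length $k$ is a loop $w$ of $k$ lines, with weight $\nu_k=k^{-1}\int dx\,dW^k_{xx}\,e^{k\mu-\int V}$. It is *self-avoiding* if no two of its lines meet. Removing one loop gives the density of particles on $k$-cycles:

$$n_k(x)=\int dW^k_{xx}(w)\,e^{k\mu-\int V(w)}\,\mathbf 1(w\text{ self-avoiding})\,\mathrm{Prob}(w\text{ meets no line of the gas}). \tag{2}$$

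The same formula holds for several loops, so the loop correlation functions are bounded by products of the $\nu_k$.

We can also remove a segment of $m$ consecutive lines of a cycle and drop its constraints. What remains sums to $Z$ if the segment was a whole cycle, and to $Z\gamma(y,x)\le Z[n(x)+n(y)]/2$ otherwise. Hence, for $F\ge0$ and $K_F(x,y)=\int dW^m_{xy}e^{m\mu-\int V}F$,

$$\Big\langle\sum_{\rm segments}F\Big\rangle\le\int K_F(x,x)\,dx+\frac12\iint[n(x)+n(y)]K_F(x,y)\,dx\,dy. \tag{3}$$

Suppose that $F\ge0$ is invariant under spatial translations, or under time shifts along the loop. Jensen's inequality $e^{-\lambda\int V}\le k^{-1}\int_0^k e^{-\lambda kV(w_s)}ds$ then gives

$$\int dx\int dW^k_{xx}\,e^{-\lambda\int V}F\le\frac{1}{\lambda k^2\omega^2}\sup_x E_xF, \tag{4}$$

where $E_x$ is the mean over the normalized Brownian loop based at $x$.

The hard core enters through the quantity $c(B)=\int dx\,W_x(\text{the path meets }B)$.

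**Lemma 1.**

(a) For a Brownian line, $\|c(B)-g\|_2=o(g)$. For a line of a Brownian loop, or a bridge of bounded displacement, $\|c(B)\|_2\lesssim g$.

(b) For every line $B$ and $j\le k$, we have $\int dx\,W^k_{xx}(j\text{th line meets }B)\lesssim c(B)/k$. A Brownian loop of length $k$ fails to be self-avoiding with probability $\lesssim gk\ln k$.

(c) Fix $J=[\epsilon,1-\epsilon]$. Let $B,B',B''$ be independent bridges whose endpoints lie within a bounded distance of one another. Let $\rho_s,\rho'_s$ be the densities of $B(s),B'(s)$. Then, uniformly in the endpoints,

$$\mathrm{Prob}(B\text{ meets }B'\text{ during }J)=g\int_Jds\int\rho_s\rho_s'\,dx+o(g),$$

and $B$ meets both $B'$ and $B''$ during $J$ with probability $\lesssim g^2$. This remains true for bridges weighted by $e^{-\int V}$ with endpoints within $O(R)$ of the origin.

*Proof.* Let $y$ be the difference of two independent Brownian motions, and $S_I$ the set of points within distance $a$ of $y(I)$. By the theorems of Spitzer and Le Gall on the planar Wiener sausage [12], $|S_I|/g\to|I|$ in $L^2$ for each time interval $I$.

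For Brownian $B$, $c(B)$ is a conditional mean of $|S_{[0,1]}|$. The other lines in (a) have, on each half of $[0,1]$, increments of bounded density with respect to Wiener measure. Since $c$ is subadditive in time, (a) follows.

Under $\int dx\,W^k_{xx}$, half a line has density at most $p_{k-1/2}(0)$ with respect to $\int dx\,W_x$. This gives the first part of (b). For two half lines a time $d$ apart in one loop, the increments and the separation have joint density $\lesssim k/[d(k-d)]$ with respect to two Wiener measures and Lebesgue measure. They therefore meet with probability $\lesssim gk/[d(k-d)]$, and we sum over pairs.

On $J$ we can write $B-B'=y-z$, with $y(\epsilon)=0$, Lebesgue measure for $z$, and a uniformly bounded and Lipschitz weight $h(z,y(1-\epsilon))$. The first probability in (c) is then $E\int_{S_J}h\,dz$. Cut $J$ into short intervals $I$. Both $|S_J|$ and $\sum|S_I|$ equal $g|J|+o(g)$, so overlaps are negligible. Refining the intervals gives $gE\int_Jh(y(s),y(1-\epsilon))\,ds+o(g)$. The mean integrand is the density of $B(s)-B'(s)$ at the origin, as claimed.

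Given $B$, the other two bridges meet it during $J$ independently, each with probability $\lesssim c(B)$. Part (a) gives the bound $g^2$. Finally, the trap multiplies the law of a bridge by at most $1+O(\mu)$, and by at least $1-O(\mu)$ outside an event of probability $e^{-cR^2}=o(g)$. ∎

From (3), (4) and (a),

$$\Big\langle\sum_ic(B_i)\Big\rangle\lesssim g\,(\langle N\rangle+\omega^{-2}). \tag{5}$$

Our last tool is the complex gauge transformation of Ref. 13. Let $b$ be a real vector field with $|b|^2\le V+\text{const}$, and let $H_b$ be $H$ with $p_i$ replaced by $p_i+ib(x_i)$. Its real part is $H-\frac12\sum|b(x_i)|^2$, with eigenvalues $E_1\le E_2\le\dots$ in a given sector. The $r$th antisymmetric power of $e^{-H_b}$ has norm at most $e^{-E_1-\dots-E_r}$. Majorization of singular values therefore gives

$$\|e^{-H_b+\mu N}\|_1\le\operatorname{Tr}\exp\Big(-H+\mu N+\frac12\sum_i|b(x_i)|^2\Big). \tag{6}$$

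## 2. DENSITY PROFILES AND CONDENSATE FRACTION

Define

$$n_k^*=\frac{e^{-k(V-\mu)_+}}{2\pi k},\qquad n_{\rm th}=-\frac{1}{2\pi}\ln(1-e^{-V}).$$

**Theorem 1.** Fix $\kappa>0$. In the limit (1):

(i) $\|n_k-n_k^*\|_1=o(\mu/k\omega^2)$, uniformly for $1\le k\le\kappa/\mu$.

(ii) If $l\to\infty$ and $l\le\kappa/\mu$, then

$$\Big\|\sum_{k>l}n_k-\frac{\phi}{g}\Big\|_1+\Big\|\sum_{k\le l}n_k-n_{\rm th}\Big\|_1=o(\omega^{-2}).$$

The error in (i) is small even compared with the mass of $n_k^*$ in the core $|x|<R$. The cycles thus see a potential that is flat across the core. This differs from the potential $|V-\mu|$ that Hartree–Fock theory assigns to thermal atoms [14].

Part (ii) fixes the coupling that was fitted in Ref. 2, and it shows that the total profile is bimodal. After integration over one coordinate, the core becomes $(2\omega^2/3g)(R^2-x_1^2)_+^{3/2}$, which has no kink at its edge.

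Let $\Phi_l=\langle N\rangle^{-1}\sum_{k>l}\int n_k$ be the fraction of particles on cycles longer than $l$.

**Theorem 2.** In the limit (1), $\mu^2/g=\pi(t^{-2}-1)/6+o(1)$. Uniformly for $l\le\kappa/\mu$,

$$\Phi_l=1-\frac{t^2}{\zeta(2)}\sum_{k\le l}\Big(\frac1{k^2}+\frac\mu k\Big)+o(\mu).$$

In particular, for $l=\lfloor\kappa/\mu\rfloor$ and with Euler's constant $\gamma_E$,

$$\Phi_l=1-t^2-\frac{t^2\mu}{\zeta(2)}\Big(\ln\frac\kappa\mu+\gamma_E-\frac1\kappa\Big)+o(\mu).$$

The leading depletion is $t\,[3g(1-t^2)/2\pi^3]^{1/2}\ln(1/g)$. The next term depends on the cutoff, because the number of particles on $k$-cycles crosses over from $k^{-2}$ to $k^{-1}$ at $k=1/\mu$.

**Proposition 3.** Let $\mu/\sqrt g$ lie in a given compact subset of $(0,\infty)$, and let $g$ be small enough. If $\omega\to0$ at fixed $a$ and $\mu$, the largest eigenvalue of $\gamma$ is $o(\langle N\rangle)$.

This is Mullin's result [15], and we include a proof only for completeness. By Theorem 1(ii), every cutoff $1\ll l\le\kappa/\mu$ gives the same long-cycle profile, which was the criterion used in Ref. 2. Nevertheless, in the thermodynamic limit $\Phi_l$ is close to $1-t^2$ while the condensate fraction is zero. The long cycles measure the quasi-condensate [16].

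The proofs begin with a lower bound on $Z$.

**Lemma 2.** $\ln Z\ge\ln Z_*-o(R^2)$, where

$$\ln Z_*=\frac{\zeta(3)+\zeta(2)\mu}{\omega^2}+\frac1{2g}\int\phi^2.$$

*Proof.* We keep only configurations in which each loop lies in $|x|>R+a$, or in one of a family of separated boxes inside $|x|<R$.

*Outer region.* Let $l_1=\mu^{-2/3}$. Let $\nu'$ be $\sum_{k\le l_1}\nu_k$, restricted to self-avoiding loops in this region. Differentiate the logarithm of the partition function with weight $s\nu'$ in $s$, and use the union bound. This gives

$$\ln Z_{\rm out}\ge\nu'(1)-\tfrac12\,\nu'\otimes\nu'(\text{the loops meet}).$$

By Lemma 1 and (4), the last term and the loss from self-avoidance are $\lesssim g\omega^{-2}\ln l_1=o(R^2)$. Also

$$\nu_k(1)=\frac{e^{k\mu}}{4k\sinh^2(k\omega/2)}\ge\frac{1+k\mu}{k^3\omega^2}-O(1/k).$$

The loops that enter $|x|\le R+a$ have weight at most $e^{k\mu}[R^2+O(R\sqrt k+k)]/2k^2$. Its leading part cancels the term $\mu/k^2\omega^2$. Summing over $k\le l_1$ gives $\ln Z_{\rm out}\ge\zeta(3)/\omega^2-o(R^2)$.

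*Boxes.* We adapt the trial states of Ref. 8. Take a torus of side $L=K\mu^{-1/2}$, with no trap and chemical potential $\mu'\in[-\mu,\mu]$. Consider occupation states with $m_0=\lfloor L^2\mu'_+/g\rfloor$ particles at rest and $m'$ particles with momenta between $1/P$ and $P$ in modulus. Restrict $m'$ to at most twice its ideal-gas mean at zero chemical potential. Then $m'\lesssim L^2$ and $m=m_0+m'\lesssim1/g$.

Let $F=\prod_{i<j}f(x_i-x_j)$, where $f$ is $\ln(|x|/a)/\ln(r_0/a)$ clipped to $[0,1]$, and $r_0=g^{10}$. Let $\Psi$ be a normalized $m$-particle vector in the span of these states. In each variable, the momentum cutoff gives $\sup|\Psi|^2\lesssim\int|\Psi|^2$. Hence $\|F\Psi\|^2=1-O(m^2r_0^2)$. With $H_0$ the kinetic energy,

$$\tfrac12\|\nabla(F\Psi)\|^2=\operatorname{Re}\langle F^2\Psi,H_0\Psi\rangle+\tfrac12\|\Psi\nabla F\|^2\le\langle\Psi,(H_0+U)\Psi\rangle+O(m^2r_0+m^3r_0^2),$$

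where $U=\sum_{i<j}|\nabla f(x_i-x_j)|^2$.

By the min–max principle and Peierls' inequality, the partition function is at least $\sum e^{\mu'm-\langle H_0+U\rangle-o(1)}$, summed over the occupation states. Since $\int|\nabla f|^2=g(1+o(1))$, each of them has

$$\langle U\rangle\le(1+o(1))\frac{g(m^2+2mm')}{2L^2}=\frac{gm_0^2}{2L^2}+o(L^2).$$

By Markov's inequality, the restriction on $m'$ retains at least half of the ideal partition function of the excited modes. Letting $P$ become large gives

$$\ln Z_{\rm torus}\ge L^2\Big[\frac{(\mu'_+)^2}{2g}+\frac{\zeta(2)}{2\pi}-o(1)\Big].$$

Periodic states embed isometrically into a Dirichlet box of side $L+2d$, at an energy cost of at most $2/d^2$ per particle (Ref. 8, Sec. 2.3). Take $d=(K/\mu)^{1/2}$ and $\mu'=\mu-\max_{\rm box}V-2\mu/K$. Since $L\ll R$, the sum over boxes is a Riemann sum. Letting $K\to\infty$ gives $\int\phi^2/2g+\zeta(2)\mu/\omega^2-o(R^2)$. ∎

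We next show that the gas is locally uniform. The ideas that rare hard-core encounters act as a weak interaction between lines, and that many small obstacles act as a potential, go back to Ref. 17.

Fix $\Lambda\ge2$ and a small $\delta>0$. Below, $C$ denotes constants independent of $\delta$. Put $\epsilon=\delta/8$, choose $D$ with $e^{-2D^2/5}\le\delta/8$, and put $M=16D/\delta$. Tile the plane with square cells $Q$ of side $M$, and let $\Omega$ be the union of those that intersect $|x|\le\Lambda R$.

Call a line *regular* if it starts in a cell of $\Omega$, at least $2D$ from the edge of that cell, and has displacement at most $D$. Let $m_Q$ count the regular lines of $Q$. Let $N_{\rm irr}$ count the other lines starting in $\Omega$, and $N_{\rm out}$ those starting outside. By (3), the mean number with displacement above $D$ is at most $e^{\mu-D^2/2}\langle N\rangle$. A suitable shift of the tiling leaves on average at most $8D\langle N\rangle/M$ particles near the edges. Hence $\langle N_{\rm irr}\rangle\le\delta\langle N\rangle$.

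Order the regular lines of $Q$ by starting point. Divide them into groups of size $m_*=\lceil4\mu M^2/g\rceil$ and one remainder. For $x\in Q$, let $q_Q(x)$ be the probability that a Brownian line from $x$ meets the first group during $J=[\epsilon,1-\epsilon]$. Call $Q$ *good* if

$$\sup q_Q\le\mu^{9/10},\qquad\int_Qq_Q\ge(1-\delta)g\min(m_Q,m_*)-\delta\mu M^2,$$

and let $N_{\rm bad}$ count the other cells of $\Omega$.

Mehler's formula is

$$\int dW^1_{xy}e^{-\int V}=e^{-\tilde V(x)/2}p_\sigma(x-y)e^{-\tilde V(y)/2},$$

with $\sigma=\sinh\omega/\omega$ and $\tilde V=\omega\tanh(\omega/2)|x|^2$. Put $\phi_Q=\max_Q(\mu-\tilde V)_+$, which equals $\phi+o(\mu)$ on $Q$.

**Lemma 3.** We have $\langle N\rangle\lesssim\omega^{-2}$. Eventually in the limit (1), $M^2\langle N_{\rm bad}\rangle\le C\delta R^2$ and

$$\Big\langle\sum_{Q\subset\Omega}\big|m_Q-M^2\phi_Q/g\big|\Big\rangle+\big|\langle N_{\rm out}\rangle-\zeta(2)/\omega^2\big|\le C\sqrt\delta\,\omega^{-2}.$$

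*Proof.* Fix all endpoints and the permutation. Without the hard core the lines are independent.

*One group.* Consider a group of $m\le m_*\lesssim g^{-1/2}$ lines. Each one-time density has mass at least $1-e^{-2D^2}$ in $Q$. By Lemma 1(c) and the Cauchy–Schwarz inequality, the mean number of pairs that meet during $J$ is

$$\lambda=\frac g2\int_Jds\,\Big\|\sum_i\rho_{i,s}\Big\|_2^2+o(1)\ge(1-\delta)\frac{gm^2}{2M^2}-o(1).$$

The Chen–Stein theorem [18] bounds $|\mathrm{Prob}(\text{no pair meets})-e^{-\lambda}|$ by two sums over pairs of these events that share a line. The first contains the products of their probabilities. The second contains the joint probabilities of distinct events. By Lemma 1(c), both are $O(m^3g^2)=o(1)$.

*The cell is good with probability $1-o(1)$.* By Lemma 1(a), $\sup q_Q\le(2\pi\epsilon)^{-1}\sum c(B_i)$ has mean $O(\mu)$, so Markov's inequality gives the first condition.

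For the second, Bonferroni's inequality gives $\int_Qq_Q\ge\sum a_i-\sum_{i<j}a_{ij}$. Here $a_i$ and $a_{ij}$ are the masses, under $\int_Qdx\,W_x$, of paths that meet $B_i$, or both $B_i$ and $B_j$, during $J$. Decompose the test path into bridges and apply Lemma 1(c). The choice of $\epsilon$ and $D$ gives $Ea_i\ge(1-\delta)g$. The $a_i\le c(B_i)$ are independent, so their sum has variance $O(mg^2)=o(\mu^2)$. As in Lemma 1(c), $E\sum a_{ij}=O(m^2g^2)=o(\mu)$. The second condition follows.

*One cell.* Keep only the constraints within groups during $J$. Since $gm_*^2$ is bounded, the mean of their indicator times $e^{M^2\mathbf 1(Q\text{ not good})}$ is at most

$$\exp\Big[-(1-\delta)\sum_{\rm groups}\frac{gm^2}{2M^2}+o(1)(1+\mu m_Q)\Big].$$

For $\psi\le2\mu$, a full group has $gm^2/2M^2\ge\psi m$, and the remainder has $gm^2/2M^2\ge\psi m-M^2\psi^2/2g$. Take $\psi=\phi_Q\pm\theta\mu$, with $\theta=\sqrt\delta$ and the sign of $m_Q-M^2\phi_Q/g$. The exponent is then at most

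$$-\phi_Qm_Q+\frac{M^2\phi_Q^2}{2g}-\theta\mu\Big|m_Q-\frac{M^2\phi_Q}{g}\Big|+3\delta\mu m_Q+C\delta M^2.$$

*All cells.* Define

$$X_\pm=\theta\mu\sum_Q\big|m_Q-M^2\phi_Q/g\big|+M^2N_{\rm bad}\pm\theta\mu N_{\rm out}-3\delta\mu N-\mu N_{\rm irr}.$$

Multiply the cell bounds, and then sum over endpoints and permutations. This bounds $Z\langle e^{X_\pm}\rangle$ by $\exp(\int\phi^2/2g+C\delta R^2)$ times an ideal-gas partition function. The kernel of the latter is $p_\sigma(x-y)e^{-U_\pm(x)}$, with

$$U_\pm=(\tilde V-\mu)_+\mp\theta\mu\mathbf 1_{\Omega^c}\ge0.$$

By the arithmetic–geometric mean inequality along each cycle, its logarithm is at most

$$\sum_k\frac1{2\pi\sigma k^2}\int e^{-kU_\pm}\le\frac{\zeta(3)+\zeta(2)\mu\pm\theta\zeta(2)\mu}{\omega^2}+o(R^2).$$

For the $\theta$ term we used dominated convergence, with $\tilde V\ge3\mu$ outside $\Omega$. Lemma 2 and Jensen's inequality now give

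$$\langle X_\pm\rangle\le\pm\theta\zeta(2)\mu/\omega^2+C\delta R^2.$$

Since $N=\sum m_Q+N_{\rm irr}+N_{\rm out}$, the upper sign with one small $\delta$ gives $\langle N\rangle\lesssim\omega^{-2}$. The two signs together give the remaining bounds. ∎

Letting $\delta\to0$, we obtain for each $\Lambda\ge2$

$$\int_{|x|\le\Lambda R}n=\frac{\pi u^2+o(1)}{\omega^2},\qquad\langle N\rangle=\frac{\pi u^2+\zeta(2)+o(1)}{\omega^2}. \tag{7}$$

**Proof of Theorem 1(i).** Without its two constraints, (2) differs from $e^{k(\mu-V)}/2\pi k$ by $O(1)$ in $L^1$, by Mehler's formula. That function differs from $n_k^*$ by $O(\mu^2/\omega^2)$. By Lemma 1(b), (4) and (5), self-avoidance costs $O(g\ln k/k\omega^2)$ and avoiding the gas costs $O(g/\omega^2)$. Hence

$$\|n_k-n_k^*\|_1\lesssim\mu^2/\omega^2\qquad(k\le\kappa/\mu). \tag{8}$$

This proves (i) when $k\mu\to0$. By passing to subsequences, we may assume that $k\mu\to\tau>0$.

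Self-avoidance is then negligible. The region $|x|>\Lambda R$ contributes $O(e^{-c\tau\Lambda^2}R^2/k)$. Inside it, replacing $\int V(w)$ by $kV(x)$ makes a mean error $O(\omega/\mu)$. Since $\mu-V-\phi=-(V-\mu)_+$, it remains to prove

$$\frac1{R^2}\int_{|x|\le\Lambda R}\Big\langle\Big|kW^k_{xx}(\text{meets no line})-\frac{e^{-k\phi(x)}}{2\pi}\Big|\Big\rangle dx\to0. \tag{9}$$

*Rate of encounters.* Use Lemma 3 with $\Lambda+1$ in place of $\Lambda$. Let $q(x)$ be the probability that a Brownian line from $x$ meets the gas. Let $\hat q=q_Q$ on good cells and $\hat q=0$ elsewhere, so that $\hat q\le q$.

Apply (3) to $F(B)=\int_\Omega dx\,W_x(\text{meets }B)\le c(B)$. The diagonal term is $O(gR^2)$. For a Brownian line that starts or ends at $y$, the mean of $F$ is at most $g+o(g)$. It is $o(g)$ if $|y|>(\Lambda+2)R$, by the $L^2$ bound on the sausage. Thus (7) gives

$$\Big\langle\int_\Omega q\Big\rangle\le\int\phi+o(\mu R^2).$$

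On the other hand, Lemma 3 and the definition of a good cell give $\langle\sum_Q(M^2\phi_Q-\int_Q\hat q)_+\rangle\le C\sqrt\delta\mu R^2$. Combining the two bounds,

$$\Big\langle\int_\Omega(q-\hat q)+\sum_Q\Big|\int_Q\hat q-M^2\phi_Q\Big|\Big\rangle\le C\sqrt\delta\,\mu R^2. \tag{10}$$

*A test path.* Let $w$ be Brownian motion, independent of the gas, from a uniform point $x$ of $|x|\le\Lambda R$. Each $w_j$ has density at most $R^{-2}$. Since $k\ll R^2$, the path stays in $\Omega$ with probability $1-o(1)$.

Fix $\eta\in(0,1/2)$ and put $k'=\lfloor(1-\eta)k\rfloor$. Let $I_j$ indicate that the $j$th line of $w$ starts in a good cell and meets that cell's first group during $J$. Its conditional probability given the past and the gas is $q_j=\hat q(w_{j-1})$. By (10), the probability that some line of $w$ meets the gas while its $I_j$ is zero is at most $C\sqrt\delta+o(1)$.

Write $\hat q=\bar q+f$, where $\bar q$ is the average over each cell. Since $f$ has mean zero on cells and $|f|\le\mu^{9/10}$, we have $|p_s*f|\lesssim\mu^{9/10}s^{-1/2}$. The Markov property then gives

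$$E\Big(\sum_{j\le k'}f(w_{j-1})\Big)^2\lesssim k^{3/2}\mu^{9/5}\to0.$$

Also $kE|\phi(w_j)-\phi(x)|\lesssim\omega/\mu$. Applying (10) to $\bar q$, we obtain

$$E\Big|\sum_{j\le k'}q_j-k'\phi(x)\Big|\le C\sqrt\delta+o(1), \tag{11}$$

where the mean includes $x$ and the gas.

Set $I_j=q_j=0$ once $\sum_{i<j}q_i$ exceeds $\kappa+1$. This has an effect with probability at most $C\sqrt\delta+o(1)$, and it preserves (11).

*Closing the loop.* For fixed $x$ and a fixed gas, define

$$Y_j=\prod_{i\le j}\frac{1-I_i}{1-q_i}\le e^{\kappa+2},\qquad h_j=k\,p_{k-j}(w_j-x)\le\frac C\eta\qquad(j\le k').$$

The process $h_j$ is a martingale, and $|h_j-h_{j-1}|\lesssim k^{-1/2}(1+|w_j-w_{j-1}|)$. The conditional mean increment of $Y_jh_j$ is

$$-\frac{Y_{j-1}}{1-q_j}\,E\big[I_j(h_j-h_{j-1})\,\big|\,\text{past}\big].$$

By Hölder's inequality this is $O(k^{-1/2}q_j^{3/4})$. The sum over $j$ is $O(k^{1/2}\mu^{27/40})=o(1)$, so $E[Y_{k'}h_{k'}]=1/2\pi+o(1)$.

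Now $\prod(1-I_j)=Y_{k'}e^{-\sum q_j+o(1)}$, and the weight $h_{k'}$ turns $W_x$ into $kW^k_{xx}$ on the first $k'$ lines. By (11),

$$kW^k_{xx}(\text{the first }k'\text{ lines avoid the gas})=e^{-k'\phi(x)}/2\pi,$$

up to a mean error $C\sqrt\delta/\eta+o(1)$. By Lemma 1(b) and (5), the remaining lines contribute at most $C\eta$ to (9), as does the replacement of $k'$ by $k$. Letting $\delta\to0$ and then $\eta\to0$ proves (9). ∎

**Proof of Theorem 2.** The relation between $\mu$ and $t$ is (7). We have $\int n_k^*=(1+k\mu)/k^2\omega^2$. By (8), the errors for $k\le\eta/\mu$ sum to $O(\eta\mu/\omega^2)$. By Theorem 1(i), those for $\eta/\mu<k\le\kappa/\mu$ sum to $o(\mu/\omega^2)$. Let $\eta\to0$. ∎

**Proof of Theorem 1(ii).** The statement about short cycles follows by summing (8), since $\mu\ln l\to0$ and $n_{\rm th}=\sum_ke^{-kV}/2\pi k$.

Apply (3) to functions of the starting point of one line. This gives $n\le(1+3\mu)\,p_1*n+1$. Iterating, for fixed $s$,

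$$n\le(1+o(1))\,p_s*n+2s.$$

Replacing $n$ by its cell averages changes $p_s*n$ by at most $CMs^{-1/2}\langle N\rangle$ in $L^1$. By Lemma 3, with $\Lambda+1$ in place of $\Lambda$, these averages are within $C\sqrt\delta\,\omega^{-2}$ of $\phi/g$ in $L^1(\Omega)$. Let $s\to\infty$ and then $\delta\to0$. It follows that $(n-\phi/g)_+$ has mass $o(\omega^{-2})$ in $|x|\le\Lambda R$. The masses agree by (7), so

$$\int_{|x|\le\Lambda R}|n-\phi/g|=o(\omega^{-2}). \tag{12}$$

Short cycles have mass $o(\omega^{-2})$ in this disc, and by (7) they account for all but $o(\omega^{-2})$ of the mass outside it. ∎

**Proof of Proposition 3.** Convexity in $\mu$ and the ideal-gas bound at $\mu=0$ give

$$0\le\ln Z\le\zeta(3)/\omega^2+\mu\langle N\rangle\lesssim\omega^{-2}. \tag{13}$$

Applied with frequency $\omega/2$, this and Jensen's inequality give $\int Vn\lesssim\omega^{-2}$. Thus $O(\Lambda^{-2}\omega^{-2})$ particles lie beyond the radius $\Lambda/\omega$.

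Let $f,f'$ be normalized functions on unit squares a distance $d\ge2$ apart. Let $\vartheta$ be $s$ times the logarithm of the distance from the centre of the first square, with that distance clipped to $[1,d]$. The hard core gives $\sum|\nabla\vartheta(x_i)|^2\le Cs^2a^{-2}\ln d$. It also bounds the operator that moves a particle from $f'$ to $f$ by $Ca^{-2}$. Conjugation by $e^{\sum\vartheta(x_i)}$ multiplies this operator by $d^{-s}$ and turns $H$ into $H_{\nabla\vartheta}$.

Taking $s$ to be a small multiple of $a^2$ in (6) gives $|\langle f',\gamma f\rangle|\le Ca^{-2}d^{-ca^2}$. By the Schur test, the largest eigenvalue of $\gamma$ is at most $C_a(\Lambda/\omega)^{2-ca^2}+C\Lambda^{-2}\omega^{-2}$. Let $\omega\to0$ and then $\Lambda\to\infty$. ∎

## 3. SUPERFLUID FRACTION

The estimator of Sindzingre *et al.* [19], used in Ref. 2, is

$$\frac{\rho_s}{\rho}=\frac{4\langle A^2\rangle}{I_c},\qquad A=\frac12\oint x^\perp\cdot dx,\qquad I_c=\int|x|^2n.$$

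Here $x^\perp=(-x_2,x_1)$, and $\oint$ runs over all loops.

**Theorem 4.** In the limit (1), suppose also that $\omega\ln(1/\omega)/\mu\to0$. Then

$$\frac{\rho_s}{\rho}\le(1+o(1))\,\frac{\zeta(2)}{3\zeta(3)}\,(t^{-2}-1)\,\mu .$$

The right side is the moment of inertia of the core divided by that of the thermal cloud. It is of order $\sqrt g$, although a fraction $1-t^2$ of the particles is on long cycles. At weak coupling, the central position of the superfluid, noted in Ref. 2, therefore suffices to make $\rho_s/\rho$ small. The vortex mechanism [20] also considered there is not needed for this. The local-density ansatz of Ref. 4 suggests that equality holds, but we do not prove a lower bound.

*Proof.* Let $b$ be smooth with $|b|\le|x|$. The Feynman–Kac–Itô formula, continued analytically in $s$, gives $Z\langle e^{s\oint b}\rangle=\operatorname{Tr}e^{-H_{sb}+\mu N}$ for $|s|\le\omega/2$. By time reversal, $\oint b$ has a symmetric distribution. Expand (6) to second order in $s$, and also use it at $s=\omega/2$ together with (13). This gives

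$$\Big\langle\Big(\oint b\Big)^2\Big\rangle\le\int n|b|^2,\qquad\Big\langle\Big(\oint b\Big)^4\Big\rangle\lesssim\omega^{-12}. \tag{14}$$

Write $x^\perp=b_{\rm in}+b_{\rm out}$, with $b_{\rm in}=\chi(|x|/R)\,x^\perp$. Here $\chi$ decreases smoothly from 1 on $[0,3]$ to 0 on $[4,\infty)$. By (12) and (14),

$$\Big\langle\Big(\oint b_{\rm in}\Big)^2\Big\rangle\le\int|x|^2\frac\phi g+o(\mu\omega^{-4})=\Big(\frac{2\pi u^2}3+o(1)\Big)\mu\,\omega^{-4}.$$

Theorem 1(ii) gives $I_c\ge(2\zeta(3)-o(1))\,\omega^{-4}$, and $\pi u^2=\zeta(2)(t^{-2}-1)+o(1)$. It therefore suffices to show that $\langle(\oint b_{\rm out})^2\rangle=o(\mu\omega^{-4})$.

*Crossing loops.* A loop that visits both $|x|\le2R$ and $|x|\ge3R$ contains a segment of $m$ lines that has diameter at least $R$ and spends at most two units of time in $|x|<2R$. Outside that disc $V\ge4\mu$, so on the segment

$$m\mu-\int V\le4\mu-m\mu-\frac12\int V.$$

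By (3), (4) and the Gaussian bound on the diameter, the probability that such a loop exists is

$$\lesssim\omega^{-2}\sum_me^{-m\mu-cR^2/m}\lesssim\omega^{-2}\mu^{-1}e^{-c'\mu/\omega}.$$

This is smaller than every power of $\omega$. By the fourth moment in (14), the event is negligible.

*Moments of one loop.* Put $\alpha(w)=\oint_wb_{\rm out}$. In the absence of crossing loops, $\oint b_{\rm out}=A_1+A_2$. Here $A_1$ sums $\alpha$ over loops of length $k\le l_1=\mu^{-2/3}$, and $A_2$ sums it over longer loops that stay in $|x|>2R$.

The field $b_{\rm out}$ is divergence-free and uniformly Lipschitz. Hence $\alpha$ is the Itô integral of $b_{\rm out}(w_s)-b_{\rm out}(w_0)$. The Burkholder inequality and the bridge drift $-(w_s-w_0)/(k-s)$ give $E_x|\alpha|^p\lesssim k^p$ for $p=1,2,4$. By (4),

$$\nu_k(|\alpha|^p)\lesssim k^{p-3}\omega^{-2}\qquad(k\le l_1).$$

For loops that stay in $|x|>2R$, the same bound holds for all $k$, with an extra factor $e^{-k\mu}$.

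*Long loops.* Since the correlation functions are bounded by products of the $\nu_k$,

$$\langle A_2^2\rangle\lesssim\omega^{-2}\ln(1/\mu)+(l_1\omega^2)^{-2}=o(\mu\omega^{-4}).$$

*Short loops.* Let $\nu'$ now be $\sum_{k\le l_1}\nu_k$ restricted to self-avoiding loops. The two-loop form of (2) gives

$$\langle A_1^2\rangle\le\nu'(\alpha^2)+\langle G^2\rangle+\iint d\nu'(w)\,d\nu'(w')\,|\alpha(w)\alpha(w')|\,\mathbf 1(w\text{ meets }w'),$$

where $G=\nu'(\alpha\,\mathbf 1(w\text{ avoids the gas}))$.

The first term is $O(\omega^{-2}\ln l_1)$. By Lemma 1, (4) and the Cauchy–Schwarz inequality, the last term is

$$\lesssim\ln l_1\sum_{k\le l_1}\nu_k\Big(\alpha^2\sum_{B\in w}c(B)\Big)\lesssim g\,l_1\omega^{-2}\ln l_1.$$

Both are $o(\mu\omega^{-4})$.

Reversing a loop preserves $\nu'$ and changes the sign of $\alpha$. Thus $G=-\nu'(\alpha\,\mathbf 1(w\text{ meets the gas}))$. By Lemma 1(b) and (5), $\langle\nu_k(w\text{ meets the gas})\rangle\lesssim\mu^2/k\omega^2$. Hölder's inequality gives

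$$\langle|G|\rangle\lesssim\sum_{k\le l_1}\Big(\frac k{\omega^2}\Big)^{1/4}\Big(\frac{\mu^2}{k\omega^2}\Big)^{3/4}\lesssim\frac{\mu^{7/6}}{\omega^2}.$$

Since $|G|\le\nu'(|\alpha|)\lesssim\omega^{-2}$ for every configuration, $\langle G^2\rangle\lesssim\mu^{7/6}\omega^{-4}=o(\mu\omega^{-4})$. ∎
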